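# Every finite simple group of large rank acts on a non-orientable regular hypermap of any given hyperbolic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Mačaj and Širáň proved that, for each hyperbolic type and a set of primes $p$ of positive density, $\mathrm{PSL}(2,p)$ is the automorphism group of a non-orientable regular hypermap of that type. We prove the same for *every* alternating or simple classical group of sufficiently large degree, over *every* finite field. The number of such hypermaps is at least a fixed positive power of the group order. The result holds for all cocompact discrete groups of isometries of the hyperbolic plane. It gives the existence statement predicted by a conjecture of Liebeck and Shalev, and answers a question of Bujalance, Cirre, Conder and Costa.

## 1. Introduction

Let $(\ell,m,n)$ be a hyperbolic triple, so that $1/\ell+1/m+1/n<1$, and let
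$$\Delta^*=\langle x,y,z\mid x^2=y^2=z^2=(yz)^\ell=(zx)^m=(xy)^n=1\rangle .$$
Isomorphism classes of regular hypermaps of this type on closed surfaces correspond to torsion-free normal subgroups of finite index in $\Delta^*$. The automorphism group is the quotient. The hypermap is non-orientable exactly when the subgroup is not contained in the even subgroup $\Delta$, which has index 2.

More generally, an *NEC group* is a cocompact discrete subgroup of $\mathrm{Isom}(\mathbb H^2)$. We include the orientation-preserving (Fuchsian) case.

### Previous results

**Non-orientable hypermaps.** Jones, Mačaj and Širáň [JMS] showed that for each hyperbolic type there is a set of primes $p$ of positive density such that:

1. $\mathrm{PSL}(2,p)$ is the automorphism group of a non-orientable regular hypermap of that type;
2. every regular hypermap of that type with rotation group $\mathrm{PSL}(2,p)$ is *inner regular*, meaning that the automorphism inverting two standard generators of the rotation group is inner.

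Jones [J] obtained exact densities for type $(2,3,7)$ and studied the types $(2,3,n)$. Bujalance, Cirre, Conder and Costa [BCCC] asked whether every non-Fuchsian NEC group has a torsion-free normal subgroup of finite index containing orientation-reversing elements. They proved this except for certain signatures of genus zero, which they left open.

**Alternating quotients.** Conder [C] treated the types $(2,3,n)$, using diagrams that also accommodate a reflection. Everitt [E] proved Higman's conjecture that every finitely generated non-elementary Fuchsian group maps onto almost all alternating groups. That theorem does not cover groups containing reflections.

**Classical quotients.** Lucchini, Tamburini and Wilson [LTW] proved that $\mathrm{SL}(d,q)$ is a quotient of $\Delta(2,3,7)$ for all $q$ and all $d\ge287$. Several other classical families are treated in [LT].

Liebeck and Shalev [LS2] conjectured that a random homomorphism from a Fuchsian group to a simple classical group of large enough rank is surjective with probability tending to 1. They proved this for genus at least 2; see [LST] for further partial results.

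For arbitrary ordinary triangle groups, Larsen, Lubotzky and Marion [LLM] obtained untwisted quotients $X(p^{ej})$, $j\ge1$, for most Dynkin types $X$ and all $p>p_0$. Here $e$ and $p_0$ depend on $X$ and on the triangle group. For a set of primes of positive density they can take $e=1$.

### New results

A *standard group of degree $d$* is one of
$$A_d,\quad \mathrm{SL}(d,q),\quad \mathrm{SU}(d,q),\quad \mathrm{Sp}(d,q),\quad \Omega^{\pm}(d,q),\quad \Omega(d,q)\ \ (dq\text{ odd}),$$
where $q$ is any prime power. Write $PG=G/Z(G)$. Every finite simple group of large rank is $PG$ for a standard group $G$ of large degree.

**Theorem A.** *For every hyperbolic triple there are constants $d_0$ and $c>0$ with the following property. For every standard group $G$ of degree at least $d_0$, there are at least $|PG|^c$ pairwise non-isomorphic non-orientable regular hypermaps of that type with automorphism group $PG$.*

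The constants do not depend on the field. In particular, for $d\ge d_0$ the group $\mathrm{PSL}(d,p)$ occurs for *all* primes $p$. The count is best possible up to the value of $c$, since there are at most $|PG|^3$ homomorphisms $\Delta^*\to PG$.

Conclusion 2 of [JMS] is automatic when $|\mathrm{Out}(PG)|$ is odd. So both conclusions hold, for example, for every $\mathrm{Sp}(d,2^f)$ with $f$ odd and $d\ge d_0$.

Theorem A is a special case of the following.

**Theorem B.** *Let $\Gamma$ be an NEC group and let $\Phi\subset\Gamma\setminus\{1\}$ be finite. There are $d_0$ and $c>0$ such that every standard group $G$ of degree at least $d_0$ is a quotient of $\Gamma$. The epimorphism can be chosen so that the kernel of the induced map $\Gamma\to PG$ is torsion-free and disjoint from $\Phi$, and at least $|PG|^c$ distinct such kernels occur.*

A non-abelian simple group has no subgroup of index 2, so these kernels lie in no subgroup of index 2 of $\Gamma$. This gives Theorem A, and also part (b) of the following corollary.

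**Corollary C.**

*(a) Every cocompact Fuchsian group maps onto every finite simple classical group of sufficiently large rank.*

*(b) Every non-Fuchsian NEC group has a torsion-free normal subgroup of finite index containing orientation-reversing elements.*

Part (a) is the existence statement implied by the Liebeck–Shalev conjecture. We do not prove the probabilistic statement, and we do not compute $d_0$. Part (b) answers the question of [BCCC] in all cases. Section 6 complements Theorem A by identifying the optimal set of primes in the theorem of [JMS].

### Method and quoted results

We map $\Gamma$ to a wreath product $F\wr Q$, where $F$ is free and $Q$ is a virtually abelian quotient of $\Gamma$. Since $\Gamma$ is finitely presented, only finitely many of the commutation relations of $F\wr Q$ are needed. These relations can be realised in any large standard group.

Three ideas are borrowed. Isolating one coordinate of a wreath product by commutators of sparsely supported functions goes back to B. H. and H. Neumann [NN]. Truncating the relations of a wreath product goes back to Baumslag [B]; see also [GT]. Combining actions of coprime degrees is Higman's device, used in [C, E].

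Besides standard facts on surfaces and classical groups, we use two theorems.

* **(O)** Every element of a non-abelian finite simple group is a commutator [LOST].
* **(G)** The proportion of pairs that generate a finite simple group tends to 1 as its order tends to infinity [D, KL, LS1].

## 2. A virtually abelian quotient and a derivation

The group $\Gamma$ is finitely presented and residually finite, and it has finitely many conjugacy classes of elements of finite order. Enlarge $\Phi$ so that it meets each non-trivial such class. Then every normal subgroup disjoint from $\Phi$ is torsion-free.

Choose an orientation-preserving normal subgroup $N_0$ of finite index in $\Gamma$, disjoint from $\Phi$. Put
$$N=N_0^3[N_0,N_0],\qquad K=[N,N],\qquad Q=\Gamma/K,\qquad \Lambda=N/K .$$
Both $N_0$ and $N$ are fundamental groups of closed orientable surfaces of genus at least 2. Thus $\Lambda\cong\mathbb Z^k$ with $k\ge4$, and $\Lambda$ has finite index in $Q$.

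Write $\bar\gamma$ for the image in $Q$ of $\gamma\in\Gamma$, and $\Lambda^M$ for the subgroup of $M$-th powers in $\Lambda$. For $x\in Q$, let $A_x\in\mathrm{GL}(k,\mathbb Z)$ be the action of $x$ on $\Lambda$ by conjugation. It has finite order.

**Lemma 1.** *If $x\in Q\setminus\Lambda$, then $A_x\neq\pm I$.*

*Proof.* The element $x$ induces a non-trivial isometry of $N\backslash\mathbb H^2$, and $A_x$ is its action on first homology. If the isometry preserves orientation, then $A_x\ne I$ by Hurwitz's theorem that conformal automorphisms act faithfully on homology in genus at least 2. If it reverses orientation, it negates the intersection form, so again $A_x\ne I$. Hence $\Gamma/N$ acts faithfully on $\Lambda$.

Suppose $A_x=-I$. By faithfulness, the image of $x$ is central in $\Gamma/N$. The image of $N$ in the free abelian group $N_0^{\rm ab}$ is $3N_0^{\rm ab}$, so $x$ also acts as $-I$ on $N_0^{\rm ab}$. It therefore inverts the non-trivial elementary abelian 3-group $N_0/N$. This contradicts centrality. ∎

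We regard elements of $\mathbb Z[Q]$ as finitely supported functions on $Q$, so that $(xu)(y)=u(x^{-1}y)$.

**Lemma 2.** *There is a map $f:\Gamma\to\mathbb Z[Q]$ satisfying*
$$f(\gamma\delta)=f(\gamma)+\bar\gamma f(\delta),\tag{1}$$
*and an element $w\in K$ with $f(w)(1)=1$.*

*Proof.* The group $Q$ acts properly discontinuously on the orientable surface $\Sigma=K\backslash\mathbb H^2$. The standard one-vertex 1-skeleton of $N\backslash\mathbb H^2$ lifts to an embedding of the grid graph $\mathbb Z^k$ in $\Sigma$. Since $k\ge3$, the grid contains a finite connected non-planar graph, and a regular neighbourhood of that graph has positive genus. So $\Sigma$ contains smooth oriented closed curves $a,b$ with algebraic intersection number $\iota(a,b)=1$.

Choose $\tilde o\in\mathbb H^2$ whose image $o\in\Sigma$ lies on no $Q$-translate of $b$. For $\gamma\in\Gamma$, let $\sigma_\gamma$ be the projection to $\Sigma$ of a path from $\tilde o$ to $\gamma\tilde o$. It is well defined up to homotopy fixing the endpoints. Define
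$$f(\gamma)(x)=\iota(x^{-1}\sigma_\gamma,\,b)\qquad(x\in Q).$$
This is well defined because the endpoints avoid $b$. It has finite support by proper discontinuity.

The path $\sigma_{\gamma\delta}$ is homotopic to $\sigma_\gamma$ followed by $\bar\gamma\sigma_\delta$, which gives (1). Finally, take $w\in K=\pi_1(\Sigma,o)$ with $\sigma_w$ freely homotopic to $a$. ∎

By (1), $f$ is additive on $K$, and $f(\gamma\kappa\gamma^{-1})=\bar\gamma f(\kappa)$ for $\kappa\in K$. Hence $f(K)$ is a left ideal of $\mathbb Z[Q]$. Put $u=f(w)$.

**Lemma 3.** *There are $w'\in K$ and $\tau\in N\setminus K$ such that, with $v=f(w')$ and $t=\bar\tau$:*

*(a) $u(1)=v(1)=1$ and $\operatorname{supp}u\cap\operatorname{supp}v\cap\Lambda=\{1\}$;*

*(b) $t$ and $A_xt$ are linearly independent for every $x\in Q\setminus\Lambda$;*

*(c) $f(\tau)$ vanishes on $\langle t\rangle$.*

*Proof.* Let $u_0\in\mathbb Z[\Lambda]$ be the restriction of $u$ to $\Lambda$, and let $U_0$ be its support. We claim that the additive map
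$$\mathbb Z[\Lambda]\to\mathbb Z^{U_0},\qquad \lambda\mapsto(\lambda u_0)|_{U_0}$$
is onto. If not, there are a prime $p$ and a non-zero function $\mu:U_0\to\mathbb F_p$ such that $\sum_y\mu(y)u_0(x^{-1}y)=0$ in $\mathbb F_p$ for all $x\in\Lambda$. This says that
$$\Big(\sum_y\mu(y)y^{-1}\Big)u_0=0\quad\text{in }\mathbb F_p[\Lambda].$$
That is impossible, because $\mathbb F_p[\Lambda]$ is a domain and $u_0(1)=1$.

Choose $\lambda$ so that $\lambda u_0$ takes the value 1 at the identity and 0 on the rest of $U_0$. Then $v=\lambda u$ lies in $f(K)$ and restricts to $\lambda u_0$ on $\Lambda$. This gives (a).

By Lemma 1, the rational eigenspaces of the finitely many matrices $A_x$ with $x\notin\Lambda$ are proper subspaces of $\Lambda\otimes\mathbb Q$. Choose $t\in\Lambda\setminus\{1\}$ outside all of them. Then (b) holds. Replacing $t$ by a power, we may also assume that $\operatorname{supp}u\cap\langle t\rangle=\{1\}$.

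Let $\tau_0\in N$ lift $t$, and let $\beta\in\mathbb Z[\langle t\rangle]$ be the restriction of $f(\tau_0)$ to $\langle t\rangle$. The restriction of $\beta u$ to $\langle t\rangle$ is also $\beta$. Choose $\kappa\in K$ with $f(\kappa)=-\beta u$. Then $\tau=\kappa\tau_0$ satisfies (c). ∎

## 3. Mapping to a wreath product

Let $F$ be the free group on $\alpha_1,\dots,\alpha_4$, and put $c_1=[\alpha_1,\alpha_2]$ and $c_2=[\alpha_3,\alpha_4]$.

The restricted wreath product $F\wr Q$ consists of pairs $(h,x)$, where $h:Q\to F$ has finite support and $x\in Q$. The group $Q$ acts on such functions by $(x\cdot h)(y)=h(x^{-1}y)$. We identify $F$ with the group of functions supported at $1$.

Fix a finite presentation of $\Gamma$ whose generating set $S$ is closed under inverses and whose relators are positive words in $S$. All words below are positive.

**Lemma 4.** *There are a homomorphism $\psi:\Gamma\to F\wr Q$ lifting $\Gamma\to Q$, and elements $\omega_1,\omega_2\in\Gamma$, such that $\psi(\omega_i)=c_i$ for $i=1,2$.*

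*Proof.* Consider the finite list consisting of the relators and one word for each of $w,w',\tau$. For a word $s_1\cdots s_r$ in this list, (1) gives
$$f(s_1\cdots s_r)=\sum_{j=1}^r\overline{s_1\cdots s_{j-1}}\,f(s_j).\tag{2}$$
Let $E\subset Q$ be a finite set containing the supports of all summands in all these expressions. In particular, $E$ contains the supports of $u$ and $v$.

Choose $M\ge1$ with $\Lambda^M\cap(E^{-1}E\cup EE^{-1})=\{1\}$, and put
$$t_i=t^{2^iM}\qquad(1\le i\le4).$$
The four sets $Et_i$ are pairwise disjoint. For $\xi\in\mathbb Z[Q]$, define $\theta(\xi):Q\to F$ by
$$\theta(\xi)(y)=\alpha_1^{\xi(yt_1^{-1})}\alpha_2^{\xi(yt_2^{-1})}\alpha_3^{\xi(yt_3^{-1})}\alpha_4^{\xi(yt_4^{-1})}.$$
Then $\theta(x\xi)=x\cdot\theta(\xi)$ for $x\in Q$. By disjointness, $\theta(\xi+\xi')=\theta(\xi)\theta(\xi')$ whenever $\xi$ and $\xi'$ are supported in $E$.

Set $\psi(s)=(\theta(f(s)),\bar s)$ for $s\in S$. By (2), a listed word representing $\gamma$ is sent to $(\theta(f(\gamma)),\bar\gamma)$. In particular the relators are sent to 1, so $\psi$ is a homomorphism. Moreover,
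$$\psi(w)=\theta(u),\qquad\psi(w')=\theta(v),\qquad\psi(\tau)=(\theta(f(\tau)),t).$$

The pairs $(h,x)$ with $x\in\langle t\rangle$ and $h$ trivial on $\langle t\rangle$ form a subgroup. By Lemma 3(c), it contains $\psi(\tau)$. Hence $g_j=\psi(\tau)^{-2^jM}$ has the form $(h_j,t_j^{-1})$ with $h_j(1)=1$. Put
$$\varphi_j=g_j\psi(w)g_j^{-1},\qquad \varphi'_j=g_j\psi(w')g_j^{-1}.$$
These elements of $\psi(\Gamma)$ are functions $Q\to F$. Explicitly, $\varphi_j(y)=h_j(y)\,\theta(u)(t_jy)\,h_j(y)^{-1}$, and similarly for $\varphi_j'$. Thus $\varphi_j(1)=\varphi'_j(1)=\alpha_j$, and
$$\operatorname{supp}\varphi_j=\bigcup_i t_j^{-1}(\operatorname{supp}u)\,t_i,\qquad \operatorname{supp}\varphi'_j=\bigcup_i t_j^{-1}(\operatorname{supp}v)\,t_i .$$

We claim that for $j\ne j'$ the supports of $\varphi_j$ and $\varphi'_{j'}$ meet only in $1$. Suppose that
$$t_j^{-1}xt_i=t_{j'}^{-1}yt_{i'},\qquad x\in\operatorname{supp}u,\quad y\in\operatorname{supp}v.$$
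Then
$$yx^{-1}=t_{j'}t_j^{-1}\cdot x\,t_it_{i'}^{-1}x^{-1}\in\Lambda^M\cap EE^{-1}=\{1\}.$$
So $x=y$ and, writing $\Lambda$ additively,
$$(2^{j'}-2^j)\,t=(2^{i'}-2^i)\,A_xt .$$
The left side is non-zero, so $x\in\Lambda$ by Lemma 3(b). Then $x=1$ by Lemma 3(a). Now $2^{j'}-2^j=2^{i'}-2^i\neq0$, which forces $i=j$. The common point is therefore $t_j^{-1}t_j=1$, as claimed.

It follows that $[\varphi_j,\varphi'_{j'}]$ is supported at $1$, with value $[\alpha_j,\alpha_{j'}]$. Taking $(j,j')=(1,2)$ and $(3,4)$ shows that $c_1,c_2\in\psi(\Gamma)$. ∎

**Proposition 5.** *There is a finite set $D\subset Q\setminus\{1\}$ with the following property. Let $L$ be any group, and let $\pi:Q\to L$ and $\eta:F\to L$ be homomorphisms. Put $H=\eta(F)$ and $H_x=\pi(x)H\pi(x)^{-1}$. Assume that*

* *$H$ is non-abelian and is generated by $\eta(c_1)$ and $\eta(c_2)$;*
* *$[H,H_x]=1$ for all $x\in D$.*

*Then there is an epimorphism $\rho:\Gamma\to\langle H,\pi(Q)\rangle$ such that $\rho(\omega_i)=\eta(c_i)$ for $i=1,2$, and no element of $\rho(\Phi)$ centralises $H$.*

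*Proof.* The group $F\wr Q$ is the quotient of the free product $F*Q$ by the relations
$$[F,xFx^{-1}]=1\qquad(x\in Q\setminus\{1\}).\tag{3}$$
Choose a finite set $P\subset Q$, containing the image of $\Phi$, such that each $\psi(s)$ with $s\in S$ has a lift of the form
$$\hat s=\Big(\prod_{x\in P}x\,h_{s,x}\,x^{-1}\Big)\bar s\ \in F*Q,\qquad h_{s,x}\in F.\tag{4}$$
Choose a finite set $T$ with $\Phi\subset T\subset\Gamma$ that maps onto $P$. Fix words for $\omega_1,\omega_2$ and for the elements of $T$. A hat over a word denotes the result of substituting $\hat s$ for each letter $s$.

For $\gamma\in T$ with $\psi(\gamma)=(h,\bar\gamma)$, put $e_\gamma=h(\bar\gamma)\in F$. The following finitely many equations hold in $F\wr Q$:
$$\hat r=1\ \ (r\text{ a relator}),\qquad\hat\omega_i=c_i\ \ (i=1,2),\tag{5}$$
$$\hat\gamma\,\alpha_j\,\hat\gamma^{-1}=\bar\gamma\,e_\gamma\alpha_je_\gamma^{-1}\,\bar\gamma^{-1}\qquad(\gamma\in T,\ 1\le j\le4).\tag{6}$$
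They therefore follow from the relations (3) with $x$ restricted to some finite set $D$. Enlarge $D$ to contain the image of $\Phi$. This is allowed because $\Phi\cap K=\emptyset$.

Now let $L,\pi,\eta$ be as in the statement. The homomorphism $\eta*\pi:F*Q\to L$ respects (3) for $x\in D$, and hence respects (5) and (6). By (5), the assignment $\rho(s)=(\eta*\pi)(\hat s)$ defines a homomorphism $\Gamma\to\langle H,\pi(Q)\rangle$ with $\rho(\omega_i)=\eta(c_i)$. In particular, $H\le\rho(\Gamma)$.

By (6), we have $\rho(\gamma)H\rho(\gamma)^{-1}=H_{\bar\gamma}$ for $\gamma\in T$. Hence $H_x\le\rho(\Gamma)$ for all $x\in P$. By (4), $\pi(\bar s)\in\rho(\Gamma)$ for all $s\in S$. So $\rho$ is onto.

Finally, suppose that $\gamma\in\Phi$ and $\rho(\gamma)$ centralises $H$. Then $H_{\bar\gamma}=H$. Since $\bar\gamma\in D$, this gives $[H,H]=1$, a contradiction. ∎

## 4. Two permutation actions of coprime degrees

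Call a family of subsets of a set $Y$ *connected* if it covers $Y$ and any two members are joined by a chain of members in which consecutive ones intersect.

**Lemma 6.** *For every sufficiently large prime $p\equiv1\pmod4$, the group $Q$ acts by even permutations on a set $Y$ of size $p^k$ having a subset $B$ such that:*

*(a) $xB\cap B=\emptyset$ for all $x\in D$;*

*(b) the family $\{xB:x\in Q\}$ is connected.*

*Proof.* Assume $p\nmid|Q:\Lambda|$. By the Schur–Zassenhaus theorem, $Q/\Lambda^p$ splits over $\Lambda/\Lambda^p$. So $Q$ acts on $Y=\Lambda/\Lambda^p\cong\mathbb F_p^k$ by affine maps. The subgroup $\Lambda$ acts by translations, and $x$ has linear part $A_x\bmod p$, of determinant $\pm1$.

The group of affine maps of determinant $\pm1$ is generated by translations, transvections and $\mathrm{diag}(-1,1,\dots,1)$. The first two kinds have odd order. The last is a product of $p^{k-1}(p-1)/2$ transpositions, which is an even number. So $Q$ acts by even permutations.

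By Lemma 1, for large $p$ every $x\in D$ acts non-trivially, and hence fixes at most $p^{k-1}$ points. Choose $b_0,\dots,b_k$ in turn, requiring $b_i$ to avoid:

* the fixed points of all elements of $D$;
* the affine span of $b_0,\dots,b_{i-1}$;
* the points $x^{\pm1}b_j$ with $x\in D$ and $j<i$.

At most $(|D|+1)p^{k-1}+2k|D|$ points are excluded at each step, so this is possible for large $p$. The set $B=\{b_0,\dots,b_k\}$ satisfies (a).

For each $y\in Y$, the translate $B+y-b_0$ contains $y$ and all the points $y+(b_i-b_0)$. The vectors $b_i-b_0$ generate $Y$ additively, so (b) holds. ∎

Fix two distinct such primes. Let $(Y_1,B_1)$ and $(Y_2,B_2)$ be the resulting pairs, and put $\nu_i=|Y_i|$. From now on,
$$Y=Y_1\sqcup Y_2,\qquad B=B_1\sqcup B_2.$$
Properties (a) and (b) still hold for $(Y,B)$. The integers $\nu_1,\nu_2$ are coprime and congruent to 1 modulo 4. In particular, every sufficiently large integer can be written as
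$$a_1\nu_1+a_2\nu_2\qquad\text{with }a_1,a_2\ge5.\tag{7}$$
All choices so far depend only on $\Gamma$ and $\Phi$.

## 5. Proof of Theorem B

Let $G$ be a standard group of large degree $d$.

### Decomposing the natural set or module

We split the natural set or module $V$ of $G$ into pieces $V_y$, $y\in Y$. The pieces indexed by $Y_i$ will be identical copies of one another.

If $G=A_d$ or $\mathrm{SL}(d,q)$, write $d$ in the form (7). For $y\in Y_i$, give $V_y$ size or dimension $a_i$. Take $V$ to be the disjoint union or direct sum of the $V_y$.

Otherwise $V$ carries a non-degenerate symplectic, Hermitian or quadratic form. Then $V\cong\mathsf H^{r}\perp W$, where $\mathsf H$ is a hyperbolic plane and $W$ is anisotropic of dimension $e\le2$. Exponents denote orthogonal sums.

By the classification of forms over finite fields, $W^4\cong\mathsf H^{2e}$. Indeed, Hermitian spaces of even dimension are hyperbolic. In the quadratic case, $W^4$ has dimension divisible by 4, and has square discriminant ($q$ odd) or zero Arf invariant ($q$ even).

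Write $r-(\nu_1-1)e/2$ in the form (7), and put
$$V_y=\mathsf H^{a_1}\perp W\quad(y\in Y_1),\qquad V_y=\mathsf H^{a_2}\quad(y\in Y_2).$$
Since $\nu_1\equiv1\pmod 4$, we have $W^{\nu_1}\cong\mathsf H^{(\nu_1-1)e/2}\perp W$. So the orthogonal sum of the $V_y$ is isometric to $V$, and we identify the two.

In every case, the lower bound needed on $d$ depends only on $\nu_1$ and $\nu_2$.

For non-empty $C\subset Y$, let $V_C$ be the union or sum of the $V_y$ with $y\in C$. Let $G(C)\le G$ be, according to the case, $\mathrm{Alt}(V_C)$, $\mathrm{SL}(V_C)$, or the derived subgroup of the isometry group of $V_C$. It acts trivially on the other pieces. Since $a_i\ge5$, each $G(C)$ is a quasisimple standard group. Also $G(Y)=G$, and $G(C)$ commutes with $G(C')$ when $C\cap C'=\emptyset$.

The group $\mathrm{Alt}(Y_1)\times\mathrm{Alt}(Y_2)$ acts on $V$ by permuting identical pieces, preserving the form if there is one. It is perfect, so its image lies in $G$. Since $Q$ acts by even permutations on each $Y_i$, we obtain a homomorphism $\pi:Q\to G$ with
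$$\pi(x)G(C)\pi(x)^{-1}=G(xC).\tag{8}$$

**Lemma 7.** *If $C\cap C'\ne\emptyset$, then $\langle G(C),G(C')\rangle=G(C\cup C')$.*

*Proof.* In the alternating case, fix distinct $i,j\in V_{C\cap C'}$. The 3-cycles $(i\ j\ l)$ generate $G(C\cup C')$, and each lies in $G(C)$ or $G(C')$.

In the linear case, take a basis adapted to the pieces whose first vector lies in $V_{C\cap C'}$. The elementary matrices in positions $(1,j)$ and $(j,1)$ generate $G(C\cup C')$, and each lies in $G(C)$ or $G(C')$.

In the remaining cases, take a hyperbolic pair $z,z'$ in $V_{C\cap C'}$. For $U\in\{V_C,V_{C'},V_{C\cup C'}\}$, put $U^0=U\cap\langle z,z'\rangle^\perp$. Let $R_z(U)$ be the group of isometries of $U$ that fix $z$ and act trivially on $(U\cap z^\perp)/\langle z\rangle$. This is the unipotent radical of the stabiliser of $\langle z\rangle$ in the corresponding quasisimple group.

Sending $g\in R_z(U)$ to the $U^0$-component of $gz'$ is a homomorphism onto the additive group $U^0$. Its kernel consists of the elements acting trivially on $U^0$, so it is the same group for all three choices of $U$. Since $V_{C\cup C'}^0=V_C^0+V_{C'}^0$, we obtain
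$$R_z(V_{C\cup C'})=R_z(V_C)\,R_z(V_{C'}).$$
The same holds with $z$ and $z'$ interchanged.

Thus $\langle G(C),G(C')\rangle$ contains the unipotent radicals of two opposite maximal parabolic subgroups of $G(C\cup C')$. The subgroup generated by these radicals is normalised by their common Levi subgroup. It is therefore normalised by both parabolic subgroups, and so by $G(C\cup C')$. It is not central, so by quasisimplicity it is the whole group. ∎

### Constructing the epimorphisms

Put $H=G(B)$, and let $(g_1,g_2)$ be any generating pair of the simple group $PH$. By (O), each $g_i$ is a commutator. Lifting the four entries of these commutators to $H$ gives a homomorphism $\eta:F\to H$ such that $\eta(c_i)$ maps to $g_i$.

Then $H=\langle\eta(c_1),\eta(c_2)\rangle Z(H)$. Since $H$ is perfect, it follows that $H=\langle\eta(c_1),\eta(c_2)\rangle=\eta(F)$. By (8) and Lemma 6(a), $H$ commutes with $H_x=G(xB)$ for each $x\in D$.

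Proposition 5 now gives an epimorphism $\rho:\Gamma\to\langle H,\pi(Q)\rangle\le G$. Its image contains every $G(xB)$. By Lemma 6(b) and repeated use of Lemma 7, the image is $G(Y)=G$.

No element of $\rho(\Phi)$ centralises $H$, so none is central in $G$. Hence the kernel of $\Gamma\to PG$ is disjoint from $\Phi$, and is therefore torsion-free.

### Counting the kernels

Suppose that two generating pairs of $PH$ give the same kernel of $\Gamma\to PG$. Restrict both maps to $\Gamma_0=\langle\omega_1,\omega_2\rangle$. The restrictions have the same kernel, and both have image $HZ(G)/Z(G)$, whose quotient by its centre is $PH$. So the two induced epimorphisms $\Gamma_0\to PH$ have the same kernel. They send $(\omega_1,\omega_2)$ to the two given pairs, which therefore differ by an automorphism of $PH$.

Since $B$ meets both $Y_1$ and $Y_2$, the degree of $H$ is at least $d/\max(\nu_1,\nu_2)$. By (G), for large $d$ at least half of all pairs generate $PH$. The standard formulae for outer automorphism groups give $|\mathrm{Out}(PH)|=O(\log|PH|)$. So for large $d$ the number of kernels is at least
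$$\frac{|PH|^2}{2\,|\mathrm{Aut}(PH)|}\ge|PH|^{1/2}.$$

Up to absolute constant factors, $\log|PG|$ is $d\log d$ in the alternating case and $d^2\log q$ in the classical cases. The same formulae apply to $PH$, with its own degree and the same $q$. Hence $|PH|^{1/2}\ge|PG|^c$ for some $c>0$ depending only on $\nu_1$ and $\nu_2$.

This proves Theorem B, and with it Theorem A and Corollary C. ∎

## 6. The optimal set of primes for $\mathrm{PSL}(2,p)$

This section is independent of the preceding ones. It gives the sharp form of the theorem of [JMS], by the method used in [J] and suggested in [JMS, §5].

Let $\mathbb K=\mathbb Q(\cos\frac\pi\ell,\cos\frac\pi m,\cos\frac\pi n)$. Consider the finitely many triples
$$(a,b,c)=\big(2\cos\tfrac{\pi i}{\ell},\,2\cos\tfrac{\pi j}{m},\,2\cos\tfrac{\pi h}{n}\big),\qquad\gcd(i,\ell)=\gcd(j,m)=\gcd(h,n)=1,\tag{9}$$
and put $\delta=4-a^2-b^2-c^2+abc$. The *trace triple* of a pair $R_1,R_2\in\mathrm{SL}_2$ is $(\operatorname{tr}R_1,\operatorname{tr}R_2,\operatorname{tr}R_1R_2)$.

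Let $\mathcal T$ be the set of triples (9) with $\delta\neq0$ for which a pair in $\mathrm{SL}(2,\mathbb C)$ with that trace triple generates an infinite group. This set is Galois-invariant. It is non-empty because of the Fuchsian representation of $\Delta$. Let $\mathbb L$ be the Galois extension of $\mathbb Q$ obtained by adjoining to $\mathbb K$ the numbers $\sqrt\delta$ for all triples in $\mathcal T$.

**Proposition D.** *With finitely many exceptions, conclusions 1 and 2 of [JMS] both hold for $p$ if and only if $p$ splits completely in $\mathbb L$. The set of all such primes has density exactly $1/[\mathbb L:\mathbb Q]$.*

*Proof.* Let $p$ be large, and fix a prime $\mathfrak p$ of $\mathbb K$ above it. If $R_1,R_2,R_1R_2\in\mathrm{SL}(2,p)$ have projective orders $\ell,m,n$, then their trace triple is the reduction of a triple (9). Each triple (9) generates $\mathbb K$, so $p$ must split completely in $\mathbb K$. Assume that it does. By [M], the reduction of every triple (9) is then the trace triple of a pair in $\mathrm{SL}(2,p)$.

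Such a pair is absolutely irreducible exactly when $\delta\not\equiv0\pmod{\mathfrak p}$, which for large $p$ means $\delta\ne0$. Its projective image is then not dihedral, since at most one of $\ell,m,n$ equals 2. By Dickson's classification, the image is $A_4$, $S_4$, $A_5$ or $\mathrm{PSL}(2,p)$.

The trace of each word is a fixed integer polynomial in $a,b,c$. By Burnside's theorem, an irreducible complex matrix group is finite exactly when it has finitely many traces. So if the complex group is finite, the pair modulo $\mathfrak p$ yields a bounded number of traces and cannot generate $\mathrm{PSL}(2,p)$. If the complex group is infinite, the pair yields more than 120 traces, which excludes $A_4$, $S_4$ and $A_5$. Thus the generating pairs are exactly those arising from $\mathcal T$.

For such a pair, put $J=R_1R_2-R_2R_1$. Then $\det J=2-\operatorname{tr}[R_1,R_2]=\delta$. Also $\operatorname{tr}J=\operatorname{tr}(JR_i)=0$, so $(JR_i)^2=J^2$ and $JR_iJ^{-1}=R_i^{-1}$. The unique automorphism inverting both generators is therefore conjugation by $J$. It is inner exactly when $\delta$ is a square modulo $\mathfrak p$.

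Hence both conclusions hold exactly when $p$ splits completely in $\mathbb K$ and every $\delta$ arising from $\mathcal T$ is a square modulo $\mathfrak p$. This says that $p$ splits completely in $\mathbb L$. The density follows from Chebotarev's theorem. ∎

Since $\mathbb K\ne\mathbb Q$ for every hyperbolic triple, the proof also shows that $\mathrm{PSL}(2,p)$ fails to occur for a set of primes of density at least $1/2$. So the lower bound on the degree in Theorem A cannot be replaced by a lower bound on the order of the group.

## References

[B] G. Baumslag, Wreath products and finitely presented groups, *Math. Z.* 75 (1961).

[BCCC] E. Bujalance, F. J. Cirre, M. D. E. Conder, A. F. Costa, Fenchel's conjecture on NEC groups, arXiv:2502.03594.

[C] M. D. E. Conder, Generators for alternating and symmetric groups, *J. London Math. Soc.* 22 (1980); More on generators for alternating and symmetric groups, *Quart. J. Math.* 32 (1981).

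[D] J. D. Dixon, The probability of generating the symmetric group, *Math. Z.* 110 (1969).

[E] B. Everitt, Alternating quotients of Fuchsian groups, *J. Algebra* 223 (2000).

[GT] A. Genevois, R. Tessera, A note on morphisms to wreath products, arXiv:2110.09822.

[J] G. A. Jones, Regularity properties of Macbeath–Hurwitz and related maps and surfaces, arXiv:2505.02089.

[JMS] G. A. Jones, M. Mačaj, J. Širáň, Non-orientable regular hypermaps of arbitrary hyperbolic type, arXiv:2508.10434.

[KL] W. M. Kantor, A. Lubotzky, The probability of generating a finite classical group, *Geom. Dedicata* 36 (1990).

[LLM] M. Larsen, A. Lubotzky, C. Marion, Deformation theory and finite simple quotients of triangle groups I, *J. Eur. Math. Soc.* 16 (2014).

[LOST] M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, The Ore conjecture, *J. Eur. Math. Soc.* 12 (2010).

[LS1] M. W. Liebeck, A. Shalev, The probability of generating a finite simple group, *Geom. Dedicata* 56 (1995).

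[LS2] M. W. Liebeck, A. Shalev, Fuchsian groups, finite simple groups and representation varieties, *Invent. Math.* 159 (2005).

[LST] M. W. Liebeck, A. Shalev, P. H. Tiep, Character ratios, representation varieties and random generation of finite groups of Lie type, arXiv:1807.08842.

[LT] A. Lucchini, M. C. Tamburini, Classical groups of large rank as Hurwitz groups, *J. Algebra* 219 (1999).

[LTW] A. Lucchini, M. C. Tamburini, J. S. Wilson, Hurwitz groups of large rank, *J. London Math. Soc.* 61 (2000).

[M] A. M. Macbeath, Generators of the linear fractional groups, *Proc. Sympos. Pure Math.* 12 (1969).

[NN] B. H. Neumann, H. Neumann, Embedding theorems for groups, *J. London Math. Soc.* 34 (1959).
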